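\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\la{\lambda}\def\eps{\varepsilon}\def\ga{\gamma}\def\si{\sigma}
\def\de{\delta}\def\ka{\kappa}\def\ph{\varphi}\def\be{\beta}

\begin{document}
\title{Counting the critical values\\ of convolution and square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
On an abelian group of odd order $d$, the values $\la$ for which
$f\!*\!f(2t)=\la f(t)^2$ has a non-zero solution are the roots of a polynomial
of degree $d\,2^{d-1}$. We prove that most of these roots have modulus of order
$\sqrt d$, and that $\exp\big(d\,H(\frac{1-\sqrt x}{2})+o(d)\big)$ of them have
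modulus at least $xd$, where $H$ is the binary entropy. This count is attained by
real isolated solutions. The proof combines sign patterns, the plurisubharmonicity
of the resultant and the Kac--Rice formula.
\end{abstract}

\section{The functional equation}

The critical values of convolution and square were discovered by computer on
small groups, and many of them were then explained by complex multiplication.
This paper describes how they are distributed on large groups.

\subsection{Introduction}

Let $G$ be an abelian group of odd order $d$. Following Benoist \cite{BI}, we call
$\la\in\m C$ a \emph{critical value} on $G$ if some non-zero $f:G\to\m C$, called a
\emph{critical function}, satisfies
\begin{equation}\label{eqmain}
\textstyle\sum\limits_{\ell\in G}f(k+\ell)f(k-\ell)=\la f(k)^2
\quad\mbox{for all $k$ in $G$.}
\end{equation}
The goal set in \cite[\S2.3]{BI} is to list the critical values and to describe the
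variety of critical functions, starting with its number of components.

The tables in \cite{BI}, which go up to $d=17$, contain at most a few dozen values
for each $d$. Theta functions on elliptic curves \cite{BI}, and then on abelian
varieties \cite{BII}, give infinite families of critical values. These lie on the
circle $|\la|=\sqrt d$. A critical value on $\m Z/17\m Z$ with Galois conjugates
both on and off this circle is computed in \cite[Example 4.6]{BIII}.

We will see that $\sqrt d$ is the typical order of magnitude of a critical value, but
that the equation also has exponentially many solutions far from this circle. We count
them with the sharp exponent, and we classify them at both ends of the range
$1\leq|\la|\leq d$.

\subsection{Main results}

Let $X_G\subset\m P(\m C^G)\times\m C$ be the variety of solutions $([f],\la)$ of
\eqref{eqmain}. A solution is \emph{nondegenerate} if the Jacobian of these $d$
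equations on $\m P(\m C^G)\times\m C$ is invertible there. It is then an isolated
point of $X_G$.

The resultant of the $d$ quadratic forms $\la f(k)^2-f*f(2k)$ is a monic polynomial
$R_G(\la)$ of degree
$$D:=d\,2^{d-1},$$
and its roots are the critical values. The \emph{multiplicity} of a critical value is
its multiplicity as a root. We write $N_G(L)$ for the number of critical values with
$|\la|\geq L$, counted with multiplicity, and we set
$$
H(p):=-p\log p-(1-p)\log(1-p),\qquad
\Phi(x):=H\big(\tfrac{1-\sqrt x}{2}\big).
$$
The function $\Phi$ decreases from $\log 2$ to $0$ on $[0,1]$. All the implied
constants in this text are absolute. Here is our main result.

\begin{Thm}\label{thmcount}
For every abelian group $G$ of odd order $d\geq3$ and every $x$ in $[0,1]$,
$$\log N_G(xd)=d\,\Phi(x)+O(d^{8/9}\log d).$$
\end{Thm}

The lower bound comes from real solutions, whose signs can be chosen almost freely.

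\begin{Thm}\label{thmreal}
Let $d$ be large and let $j\geq 0$ be an integer with $m:=1-2j/d\geq d^{-1/9}$.
For at least half of the subsets $S\subset G$ of cardinality $j$, there is a real
nondegenerate solution $(f,\la)$ such that $f<0$ on $S$, $f>0$ outside $S$, and
$|\la/d-m^2|\leq d^{-1/4}$.
\end{Thm}

\begin{Cor}\label{corcomp}
$(a)$ The variety $X_G$ has at most $d\,2^{d-1}$ irreducible components, and at least
$2^{\,d-O(d^{8/9}\log d)}$ of them are real isolated points.\\
$(b)$ Along any sequence of groups whose odd orders tend to infinity, the real critical
values become dense in $[1,\infty)$.
\end{Cor}

At the top of the range we obtain a classification. We call $f$ \emph{normalized} if
its mean is $1$ and all its Fourier coefficients have modulus at most $1$. Every critical
function is the product of a scalar, a character and a normalized critical function
with the same $\la$.

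\begin{Thm}\label{thmtop}
Let $G$ be an abelian group of odd order $d$.\\
$(a)$ Every solution with $|\la|\geq 9d/10$ is nondegenerate, and $\la$ is real and positive.\\
$(b)$ A normalized critical function $f$ with $|\la|\geq 9d/10$ is real and does not
vanish. Among such functions, it is determined by the set $S=\{f<0\}$.\\
$(c)$ Every subset $S\subset G$ with $|S|\leq d/5000$ occurs in this way.
\end{Thm}

The last theorem locates the bulk of the critical values.

\begin{Thm}\label{thmbulk}
For every abelian group $G$ of odd order $d\geq 3$ and every $\la$ in $\m C$,
\begin{equation}\label{eqhad}
|R_G(\la)|^{2/D}\leq|\la-1|^2+\tfrac{\pi}{2}(d-1).
\end{equation}
Consequently, for $t>1$, the proportion of critical values, counted with multiplicity,
that lie outside the annulus $\sqrt d/t<|\la|<t\sqrt d$ is at most $9/(t^2-1)$.
\end{Thm}

\subsection{Comments}

\hspace*{1.5em}$\star$ The involution $\la\mapsto d/\la$ preserves multiplicities
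(Lemma \ref{lemres}). Hence the disc $|\la|\leq y$, with $y\geq1$, contains
$\exp(d\,\Phi(1/y)+o(d))$ critical values, and Theorem \ref{thmtop} also classifies the
solutions with $|\la|\leq 10/9$.

$\star$ The solutions of Theorem \ref{thmreal} have $\la\geq d^{7/9}/2$, which is far
above the modulus $\sqrt d$ of the values obtained in \cite{BI,BII} by complex multiplication.

$\star$ Benoist knew no $L^2$-solutions on $\m R/\m Z$, $\m Z$ or $\m R$ besides
constants, Gaussians and their restrictions to subgroups \cite[\S1.2]{BI}. We give others
in Section \ref{secinf}.

$\star$ The polynomial $R_G$ is the characteristic polynomial of a tensor in the sense of
Qi \cite{Qi}. Cooper and Dutle \cite{CD} computed this polynomial exactly for the tensor
whose entries all equal $1$. Sign patterns and binomial coefficients already appear
in that model. A related exact count, for another system on $\m Z/p\m Z$, is Haagerup's
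count of cyclic $p$-roots \cite{Ha}.

$\star$ The main difficulty in Theorem \ref{thmcount} is the upper bound, because $X_G$
may have multiple points and components of positive dimension. We bypass them by adding
a small Gaussian noise to the equation. Subharmonicity shows that, on average, this can only
increase a weighted count of the large roots. Eigenvalues of Gaussian polynomial systems,
for a different notion of eigenvalue, were studied in \cite{BrBu}. Theorem \ref{thmbulk}
uses the expression of the resultant as a Monge--Amp\`ere energy, which goes back to
\cite{BaBe,DR}.

\section{Real critical values}

In this part we prove Theorems \ref{thmreal} and \ref{thmtop}, Corollary \ref{corcomp},
and the lower bound in Theorem \ref{thmcount}.

\subsection{Preliminary formulas}

Let $V=\m C^G$. We write $\av f$ for the mean of $f$, and we set
$\av{f,g}=\av{f\overline g}$, $\|f\|^2=\av{f,f}$ and $\widehat f(\chi)=\av{f,\chi}$.
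The Euclidean norm of $f$ is $|f|_2=\sqrt d\,\|f\|$. We introduce the product
$$
f\circ g\,(k):=\tfrac1d\textstyle\sum\limits_{\ell}f(k+\ell)g(k-\ell),
\quad\mbox{so that}\quad
f\circ g=\sum\limits_\chi\widehat f(\chi)\widehat g(\chi)\chi^2 .
$$
With $\mu=\la/d$, Equation \eqref{eqmain} reads $\mu f^2=f\circ f$.
Since $\chi\mapsto\chi^2$ is injective, one has
\begin{equation}\label{eqyoung}
\|f\circ g\|\leq\|\widehat f\|_\infty\|g\|
\quad\mbox{and}\quad
\|f\circ g\|_\infty\leq\|f\|\,\|g\|.
\end{equation}
A solution is nondegenerate when the only pairs $(v,\eta)\in V\times\m C$ with
\begin{equation}\label{eqlin}
2\mu fv+\eta f^2=2f\circ v
\end{equation}
are the multiples of $(f,0)$.

For a homogeneous quadratic map $Q:V\to V$, we set $R_Q(\mu):={\rm Res}(\mu f^2-Q(f))$.
Recall from \cite[Chap.~13]{GKZ} that ${\rm Res}$ is an irreducible homogeneous polynomial of
degree $D$ in the coefficients of $d$ quadratic forms. It vanishes exactly when they have a
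common non-zero root, it equals $1$ on the map $f\mapsto f^2$, and linear changes of
coordinates in the source or target multiply it by a non-zero constant.

\begin{Lem}\label{lemres}
$(a)$ For $Q$ in a dense Zariski open set, the equation $\mu f^2=Q(f)$ has exactly $D$
solutions $([f_i],\mu_i)$, all nondegenerate, and $R_Q(\mu)=\prod_i(\mu-\mu_i)$.\\
$(b)$ The multiplicity of a critical value is at least the number of nondegenerate
solutions above it.\\
$(c)$ The critical values $\la$ and $d/\la$ have the same multiplicity.
\end{Lem}

\begin{proof}
$(a)$ The variety of triples $(Q,[f],\mu)$ solving the equation is smooth. Hence, for generic
$Q$, all the solutions are nondegenerate. There are none with $\mu=\infty$, so that
B\'ezout's theorem on $\m P(V)\times\m P^1$ gives $D$ of them. The polynomial $R_Q(\mu)$ is
irreducible in $(Q,\mu)$ and monic in $\mu$. For generic $Q$ it therefore has $D$ distinct
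roots, and each of them is one of the $\mu_i$.

$(b)$ Nondegenerate solutions persist under small perturbations of $Q$. Apply $(a)$ and the
continuity of the roots.

$(c)$ The coefficient of $\chi^2$ in $\mu f^2-f\circ f$ is
$\la\,(\widehat f\circ\widehat f\,)(\chi)-\widehat f(\chi)^2$. Since $\widehat G\simeq G$,
this gives $R_G(\la)=c\,\la^DR_G(d/\la)$ with $c\neq0$.
\end{proof}

\subsection{Solutions with prescribed signs}

When the mean of $f$ dominates its other Fourier coefficients, the function $f\circ f$ is
nearly constant. One can then solve the equation by extracting square roots.

\begin{Lem}\label{lemsign} {\bf Existence}
Let $\eps:G\to\{\pm1\}$ have mean $m>0$, and set $e=\eps-m$. Assume that
$\|\widehat e\|_\infty\leq\ka$ and $\|e\circ e\|_\infty\leq\ka$, where $\ka\leq m^4/1000$.
Set $\rho=16\ka/m^2$. Then there is a real function $h$ with
$$
h\circ h=\av h^2h^2,\qquad \eps h\geq1/\sqrt2,\qquad\|h-\eps\|\leq\rho,
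$$
and this solution is nondegenerate.
\end{Lem}

\begin{proof}
Note that $\ka\leq\rho\leq m^2/50$ and $\rho^2\leq\ka$. Let $\mathcal B$ be the ball of real
functions $h$ with $\|h-\eps\|\leq\rho$. For $h$ in $\mathcal B$, write $h=a+g$ with
$a=\av h\geq m/2$. Then $g=e+v$ with $\|v\|\leq\rho$, and \eqref{eqyoung} gives
$$
\|\widehat g\|_\infty\leq2\rho,\quad
\|g\circ g\|\leq\ka+2\ka\rho+\rho^2\leq4\ka,\quad
\|g\circ g\|_\infty\leq\ka+2\rho+\rho^2\leq4\rho.
$$
Hence the function $q(h):=g\circ g/a^2$ satisfies $\|q(h)\|\leq\rho$ and
$\|q(h)\|_\infty\leq1/2$. The differential of $q$ is
$$q'(u)=2\,g\circ u/a^2-2\,q(h)\av u/a,$$
and, for every complex function $u$, one has
$\|q'(u)\|\leq 20\rho\,m^{-2}\|u\|\leq\|u\|/3$.

The square root is $1$-Lipschitz on $[\frac12,\frac32]$. Therefore the map
$h\mapsto\eps\sqrt{1+q(h)}$ is a contraction of $\mathcal B$ into itself. Its fixed point
satisfies $a^2h^2=a^2+g\circ g=h\circ h$.

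Now let $(v,\eta)$ solve \eqref{eqlin} at $f=h$, $\mu=a^2$. After adding a multiple of
$(h,0)$, we may assume that $\eta=2a\av v$. Then \eqref{eqlin} says that $v$ is in the
kernel of the differential of the map
$$h\mapsto\av h^2h^2-h\circ h=\av h^2\,(h^2-1-q(h)).$$
This means that $2hv=q'(v)$. Thus $\sqrt2\,\|v\|\leq\|v\|/3$, so that $v=0$ and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmreal}]
Choose the signs $\eps(k)$ independently, each with expectation $m$. Set $e=\eps-m$ and
$\ka=d^{-1/2}\log d$. Each $\widehat e(\chi)$ is a sum of $d$ independent centered terms of
size $O(1/d)$. Since $d$ is odd, the pairs $\{k+\ell,k-\ell\}$ partition $G\smallsetminus\{k\}$.
Hence $e\circ e(k)-e(k)^2/d$ is a sum of $(d-1)/2$ such terms. By Hoeffding's inequality,
the bounds $\|\widehat e\|_\infty\leq\ka$ and $\|e\circ e\|_\infty\leq\ka$ fail with
probability $O(d\,e^{-c\log^2d})$, for some $c>0$.

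The probability of having exactly $j$ negative signs is at least $1/(d+1)$. So both bounds
hold for at least half of the patterns with $j$ negative signs. For $d$ large, one has
$\ka\leq m^4/1000$, and Lemma \ref{lemsign} applies with $\rho\leq16\,d^{-5/18}\log d$. The
critical value $\la=d\av h^2$ satisfies
\begin{equation}\label{eqclose}
|\sqrt{\la/d}-m|\leq\rho,
\end{equation}
and hence $|\la/d-m^2|\leq3\rho\leq d^{-1/4}$.
\end{proof}

From now on we set $\ga:=d^{-1/9}$. The inequality $|H(p)-H(p')|\leq H(|p-p'|)$, valid for
$|p-p'|\leq1/2$, shows that
\begin{equation}\label{eqcont}
\Phi(x)-\Phi(y)=O(\ga\log d)\quad\mbox{when}\quad|\sqrt x-\sqrt y|\leq4\ga.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmcount}]
We may assume that $d$ is large. If $\sqrt x\geq1-4\ga$, the bound $N_G(xd)\geq1$, given by
$\la=d$, is enough by \eqref{eqcont}. Otherwise, choose $j$ such that $m=1-2j/d$ lies in
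$[\sqrt x+\ga,\sqrt x+2\ga]$. Theorem \ref{thmreal} gives at least
$$\tfrac12\tbinom dj\geq\tfrac{1}{2(d+1)}\,e^{d\,\Phi(m^2)}$$
pairwise non-proportional nondegenerate solutions. By \eqref{eqclose}, they have
$\la\geq xd$. We conclude with Lemma \ref{lemres}.$b$ and \eqref{eqcont}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcomp}]
$(a)$ The variety $X_G$ is a linear section of $\m P(V)\times\m P^1$, embedded by
$\mathcal O(2,1)$ with degree $D$. By the refined B\'ezout theorem \cite[\S12.3]{Fu}, it has
at most $D$ irreducible components. The real isolated points are given by the previous proof
with $x=0$.

$(b)$ Given $y\geq1$, apply Theorem \ref{thmreal} with $m^2\to1/y$, and replace $\la$ by $d/\la$.
\end{proof}

\subsection{The largest critical values}

We now show that, when $|\la|$ is close to $d$, every solution is governed by its signs.

\begin{proof}[Proof of Theorem \ref{thmtop}]
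Let $f$ be a normalized critical function with $|\mu|\geq9/10$. By \eqref{eqyoung},
$$|\mu|\,\|f\|^2\leq\|\mu f^2\|=\|f\circ f\|\leq\|f\|.$$
Hence $f=1+g$ with $\av g=0$ and $\|g\|\leq1/2$. The equation reads $\mu f^2=1+g\circ g$,
where $\|g\circ g\|_\infty\leq1/4$. Choose a square root $a$ of $\mu$. Then
$$h:=af=\eps\sqrt{1+g\circ g}$$
for some $\eps:G\to\{\pm1\}$, the square root being the principal one. Note that the operator
$\Pi_f:v\mapsto v-\av vf=(v-\av v)-\av vg$ has norm at most $\sqrt5/2$.

$(b)$ Let $(f_1,a_1)$ be a second such pair with the same $\eps$, and define $g_1$, $h_1$
accordingly. The function $\sqrt{1+z}$ is $\frac{1}{\sqrt3}$-Lipschitz on the disc
$|z|\leq1/4$. Therefore
$$\|h-h_1\|\leq\tfrac1{\sqrt3}\|(g+g_1)\circ(g-g_1)\|\leq\tfrac1{\sqrt3}\|f-f_1\|.$$
Since $a(f-f_1)=\Pi_{f_1}(h-h_1)$, one gets $\|f-f_1\|\leq c\,\|f-f_1\|$ with
$$c=\tfrac{\sqrt5}{2}\cdot\tfrac1{\sqrt3}\cdot\sqrt{\tfrac{10}9}<1.$$
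So $f_1=f$. Applied to $(\overline f,\overline a)$, this proves that $f$ is real. Then $h$ is
real, and so is $a=\av h$. We may choose $a>0$, and then $\eps$ is the sign of $f$.

$(a)$ We have just seen that $\mu=a^2>0$. Let $(v,\eta)$ solve \eqref{eqlin}. We may assume
that $\av v=0$, so that $f\circ v=g\circ v$. Dividing by $2\mu f$ and applying $\Pi_f$ gives
$v=\Pi_f\big((g\circ v)/(\mu f)\big)$. Since $|\mu f|\geq a\sqrt3/2$, this yields
$\|v\|\leq c\,\|v\|$. Hence $v=0$ and $\eta=0$.

$(c)$ Let $\eps=1-2\cdot{\bf 1}_S$ and $\ka=1/1250$. One has $\|\widehat e\|_\infty\leq2|S|/d$
and $\|e\circ e\|_\infty\leq\|e\|^2\leq4|S|/d$. So Lemma \ref{lemsign} applies, with
$\rho<1/50$. The function $h/\av h$ is normalized, and $\av h^2\geq9/10$.
\end{proof}

\subsection{Infinite groups}\label{secinf}

Here are new $L^2$-solutions of $f*f(2t)=\la f(t)^2$ on three classical groups.

$\star$ Let $G=\m R/\m Z$. The inequalities \eqref{eqyoung} still hold, and so does the
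existence part of Lemma \ref{lemsign}. Every measurable set $S$ of measure in $(0,1/5000]$
thus gives a bounded real solution $h$, which is negative exactly on $S$.

$\star$ Let $G=\m Z$. The Fourier coefficients of this function $h$ satisfy
$\widehat h*\widehat h\,(2n)=\av h^{-2}\,\widehat h(n)^2$. They belong to $\ell^2$. They do not
belong to $\ell^1$, since $h$ changes sign while $|h|\geq1/\sqrt2$.

$\star$ Let $G=\m R$. We use the theta functions $\theta$, $\theta_{[0]}$, $\theta_{[1]}$ of
\cite[\S3]{BI}. Choose $\tau$ in the upper half plane with $|4\tau+1|<1$, and define $a$ by
$\tau+i/a=\tau':=\tau/(4\tau+1)$, so that ${\rm Re}(a)>0$. For
$f(t)=e^{-\pi at^2}\theta(t,\tau)$, the addition formula \cite[Lemma 3.6]{BI} gives
\begin{align*}
f(t)^2&=e^{-2\pi at^2}\textstyle\sum_{j=0,1}\theta_{[j]}(0,\tau)\,\theta_{[j]}(t,\tau),\\
f*f(2t)&=(2a)^{-1/2}e^{-2\pi at^2}\textstyle\sum_{j=0,1}\theta_{[j]}(0,\tau')\,\theta_{[j]}(t,\tau).
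\end{align*}
The ratio $\theta_{[1]}(0,\cdot)/\theta_{[0]}(0,\cdot)$ is invariant under the congruence
subgroup of level $4$ \cite[Corollary 3.10]{BI}. So these two functions are proportional,
and $f$ is a non-Gaussian solution in the Schwartz class.

\section{Resultants and upper bounds}

It remains to prove the upper bound in Theorem \ref{thmcount}, and Theorem \ref{thmbulk}.

\subsection{Adding noise}

Until the end of Section \ref{secend}, we assume that $d$ is large and we set
$$\ga=d^{-1/9},\qquad\si=\ga^3,\qquad\de=\ga^4 .$$
For $r>0$ and a quadratic map $Q$, let $\mu_1,\ldots,\mu_D$ be the roots of $R_Q$, and set
$$\textstyle U_r(Q):=\sum_i\log^+(|\mu_i|/r).$$
We denote by $B$ the quadratic map $f\mapsto f\circ f$.

\begin{Prop}\label{proup}
For $r$ in $[\ga,1]$, one has $\;U_r(B)\leq\exp\big(d\,\Phi(r)+O(\ga d\log d)\big)$.
\end{Prop}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmcount}]
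If $x\leq2\ga$, then $\Phi(x)=\log2-O(\ga)$, and the bound $N_G(xd)\leq D$ is enough.
Otherwise, take $r=(1-\ga)x$. One has $\ga\,N_G(xd)\leq U_r(B)$, and we conclude with
Proposition \ref{proup} and \eqref{eqcont}.
\end{proof}

Let $(\xi_{kij})$ be independent standard complex Gaussian variables, and let $W$ be the
random quadratic map
$$\textstyle W(f)(k):=\frac1d\sum_{i,j\in G}\xi_{kij}\,f(i)f(j).$$

\begin{Lem}\label{lempsh} {\bf Comparison}
One has $U_r(B)\leq\m E\,U_r(B+\si W)$.
\end{Lem}

\begin{proof}
By Jensen's formula,
$$U_r(Q)=\tfrac1{2\pi}\textstyle\int_0^{2\pi}\log|R_Q(re^{i\alpha})|\,d\alpha-D\log r.$$
So $U_r$ is plurisubharmonic in $Q$, and $U_r(B)$ is at most the average of
$U_r(B+z\si W)$ over $|z|=1$. For each such $z$, the maps $zW$ and $W$ have the same law.
\end{proof}

\subsection{The expected number of solutions}

We use the Kac--Rice formula \cite[Chap.~6]{AW} in the following form. Let $F$ be a smooth
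Gaussian field on an open subset of $\m R^n$, with values in $\m R^n$. Assume that each $F(y)$
has a density $p_y$, and that the zeros of $F$ are almost surely nondegenerate. Then, for
$\psi\geq0$,
$$
\m E\sum_{F(y)=0}\psi(y)=\int\psi(y)\,p_y(0)\;\m E\big(|\det F'(y)|\;\big|\;F(y)=0\big)\,dy.
$$
Let $\Omega$ be the shell $\{f\in V\mid1\leq\|f\|\leq1+1/d\}$, with the Lebesgue measure of $\m C^G$.

\begin{Lem}\label{lemkr}
One has $\;\m E\,U_r(B+\si W)\leq e^{O(\ga d)}\int_{|\mu|\geq r}\log(|\mu|/r)\,I(\mu)\,d\mu$, where
$$
I(\mu):=\int_\Omega\exp\Big(-\frac{(1-\ga)\,|\mu f^2-f\circ f|_2^2}{\si^2}\Big)
\prod_{k\in G}\frac{4|\mu f(k)|^2+3\si^2}{\pi\si^2}\;df .
$$
\end{Lem}

\begin{proof}
Almost surely, Lemma \ref{lemres}.$a$ applies to $B+\si W$. So we can use the Kac--Rice formula,
in charts of $\m P(V)\times\m C$, for the field
$$F(f,\mu)=\mu f^2-f\circ f-\si W(f).$$
We give $\m P(V)$ the metric obtained as a quotient of the Euclidean sphere $\{\|f\|=1\}$, and we
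fix $f$ on this sphere. The coordinates of $W(f)$ are independent standard complex Gaussians.
Hence the density of $F(f,\mu)$ at $0$ is
$$(\pi\si^2)^{-d}\exp\big(-|\mu f^2-f\circ f|_2^2/\si^2\big).$$

The differential of $F$ is the complex linear map
$$
J:f^\perp\times\m C\to V,\qquad J(v,\eta)=Av-\si W'v+\eta f^2,
$$
where $Av:=2\mu fv-2f\circ v$ and $W'$ is the differential of $W$ at $f$. Its real Jacobian is
$|\det J|^2$.

Let $v_1,\ldots,v_{d-1}$ be a Euclidean orthonormal basis of $f^\perp$ such that the vectors
$Av_i$ are orthogonal. The tensors $f\otimes v_i+v_i\otimes f$ have squared norm $2d$. They are
orthogonal to each other and to $f\otimes f$. Hence the vectors $W'v_i$ are independent of each
other and of $W(f)$, and $\m E\,|W'v_i|_2^2=2$. Since $|f^2|_2\leq d$, Hadamard's inequality gives
$$
\m E\big(|\det J|^2\;\big|\;F=0\big)\leq d^2\prod_{i<d}\big(|Av_i|_2^2+2\si^2\big)
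\leq\frac{d^2}{2\si^2}\det(A^*A+2\si^2).
$$
For the second inequality, note that the product is the determinant of the compression of
$A^*A+2\si^2$ to $f^\perp$, and that the corresponding Schur complement is at least $2\si^2$.

We now apply Hadamard's inequality to $A^*A+2\si^2$ in the standard basis $({\bf 1}_k)$. One has
$|f\circ{\bf 1}_k|_2=d^{-1/2}$ and $1/(\ga d)=o(\si^2)$. Therefore
$$
|A{\bf 1}_k|_2^2+2\si^2\leq\big(2|\mu f(k)|+2d^{-1/2}\big)^2+2\si^2
\leq(1+\ga)\big(4|\mu f(k)|^2+3\si^2\big).
$$

It remains to pass from $\m P(V)$ to $\Omega$. Replacing $f$ by $zf$, with $1\leq|z|\leq1+1/d$,
increases the factors $4|\mu f(k)|^2+3\si^2$. It multiplies $|\mu f^2-f\circ f|_2^2$ by
$|z|^4\leq(1-\ga)^{-1}$. Finally, the image on $\m P(V)$ of the Lebesgue measure of $\Omega$ is
larger than the Riemannian volume, since the fibers are annuli of area at least $2\pi$.
\end{proof}

\subsection{Counting signs}

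To estimate $I(\mu)$, we first replace $f\circ f$ by one of a small number of fixed functions.
This is the usual truncation to the large Fourier coefficients.

\begin{Lem}\label{lemnet} {\bf Truncation}
There is a set $\mathcal S\subset V$ of cardinality $e^{O(\ga d\log d)}$ such that, for every
$f$ in $\Omega$, some $s$ in $\mathcal S$ satisfies
\begin{equation}\label{eqnet}
\|s\|\leq3,\qquad\|f\circ f-s\circ s\|\leq12\de,\qquad{\rm Re}\av{f,s}\geq\|s\|^2-6\de .
\end{equation}
\end{Lem}

\begin{proof}
One has $\|f\|\leq2$. Let $f_1$ be the part of the Fourier expansion of $f$ where
$|\widehat f|>\de$. It has at most $4\de^{-2}$ terms. Round its coefficients to the nearest points
of $\de^2\m Z[i]$, and call $s$ the result. Then $\|f_1-s\|\leq2\de$ and $\|s\|\leq3$. Since
$\de^{-2}=\ga d$, the number of possible functions $s$ is $e^{O(\ga d\log d)}$. The identities
$$
f\circ f-s\circ s=(f-f_1)\circ(f-f_1)+(f_1-s)\circ(f_1+s),
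\qquad\av{f,s}=\av{f_1,s},
$$
together with \eqref{eqyoung}, give \eqref{eqnet}.
\end{proof}

For $s$ in $\mathcal S$, let $\Omega_s$ be the set of $f$ in $\Omega$ that satisfy \eqref{eqnet}.
We fix $\mu$ with $|\mu|\geq r\geq\ga$ and, for $u$ in $V$, we set
$$n_s(u):=\#\{f\in\Omega_s\mid\mu f^2=u\}\leq2^d.$$
The last condition in \eqref{eqnet} forces the signs of $f$ to be biased. This is where the
function $\Phi$ appears.

\begin{Lem}\label{lement} {\bf Entropy bound}
If $\|u-s\circ s\|\leq6\si$, then
$$n_s(u)\leq\exp\big(d\,\Phi(r)+O(\ga d\log d)\big).$$
\end{Lem}

\begin{proof}
Set $w=s\circ s$ and $\be=\|s\|$, so that $\|w\|_\infty\leq\be^2$. We may assume that
$n_s(u)\neq0$. Then $|\mu|\leq\|u\|\leq\be^2+6\si$, and hence $\be^2\geq\ga/2$. Every $f$ counted
by $n_s(u)$ thus satisfies ${\rm Re}\av{f,s}\geq(1-\ga)\be^2$. It is of the form $f(k)=\pm z_k$,
where $z_k$ is a fixed square root of $u(k)/\mu$, and
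$$|\mu|^{1/2}|z_k|\leq\be+|u(k)-w(k)|^{1/2}.$$

Let $m=(1-\ga)\sqrt r$, and let $t$ be given by $\tanh t=m$. Note that $t=O(\log d)$. Set
$\theta=t|\mu|^{1/2}/\be^2$. We sum $\exp(\theta d\,{\rm Re}\av{f,s})$ over all the choices of
signs, and we get
$$
n_s(u)\leq e^{-dtm}\prod_k2\cosh\Big(\frac{t|s(k)|}{\be}
+\frac{t|s(k)|\,|u(k)-w(k)|^{1/2}}{\be^2}\Big).
$$
The function $\log\cosh$ is $1$-Lipschitz. By Cauchy--Schwarz, the mean over $k$ of the second
term inside $\cosh$ is at most $t\sqrt{6\si}/\be=O(\ga\log d)$. The function
$y\mapsto\log\cosh\sqrt y$ is concave and $|s|^2/\be^2$ has mean $1$, so the mean of
$\log\cosh(t|s|/\be)$ is at most $\log\cosh t$. Therefore
$$\tfrac1d\log n_s(u)\leq\log(2\cosh t)-tm+O(\ga\log d).$$
Finally $\log(2\cosh t)-tm=\Phi(m^2)$, and we apply \eqref{eqcont}.
\end{proof}

\subsection{The count of large critical values}\label{secend}

We can now put these estimates together.

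\begin{proof}[Proof of Proposition \ref{proup}]
Let $f\in\Omega_s$, $u=\mu f^2$ and $w=s\circ s$. Since $\de^2=\ga^2\si^2$, Inequality
\eqref{eqnet} gives
$$\|u-w\|^2\leq(1+\ga)\,\|u-f\circ f\|^2+O(\ga\si^2).$$
Set $\tau^2=\si^2(1+\ga)/(1-\ga)$. The Jacobian of the map $f\mapsto u$ is
$\prod_k4|\mu f(k)|^2=\prod_k4|\mu u(k)|$. Changing variables, we obtain
\begin{equation}\label{eqI}
I(\mu)\leq e^{O(\ga d)}\sum_{s\in\mathcal S}\int_Vn_s(u)\,d\nu_{s,\tau}(u),
\end{equation}
where $\nu_{s,\tau}$ is the product measure
$$
d\nu_{s,\tau}(u):=\prod_k\Big(1+\frac{3\si^2}{4|\mu u(k)|}\Big)\,
e^{-|u(k)-w(k)|^2/\tau^2}\,\frac{du(k)}{\pi\si^2}.
$$

A complex Gaussian variable $Z$ of variance $\tau^2$ and arbitrary mean satisfies
$\m E\,|Z|^{-1}\leq\sqrt\pi/\tau$, the centered case being the largest. Since
$\si/|\mu|\leq\ga^2$, the total mass of $\nu_{s,\tau}$ is at most
$$\big((\tau/\si)^2(1+2\ga^2)\big)^d=e^{O(\ga d)}.$$
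The same computation shows that the mass of $\nu_{s,\sqrt2\tau}$ is at most $3^d$. Splitting the
Gaussian factor into two halves, we deduce that, for all $b\geq0$,
\begin{equation}\label{eqtail}
\int_{\|u-w\|\geq b}n_s\,d\nu_{s,\tau}\leq6^d\,e^{-db^2/(3\si^2)}.
\end{equation}

For $b=6\si$, the right-hand side is at most $1$. On the set $\|u-w\|\leq6\si$ we use Lemma
\ref{lement}. With \eqref{eqI} and Lemma \ref{lemnet}, this gives, for all $|\mu|\geq r$,
$$I(\mu)\leq\exp\big(d\,\Phi(r)+O(\ga d\log d)\big).$$
When $|\mu|\geq10$, the condition $n_s(u)\neq0$ forces $\|u-w\|\geq|\mu|-9$. So \eqref{eqtail} gives
$$I(\mu)\leq e^{O(\ga d\log d)}\,6^d\,e^{-d(|\mu|-9)^2/(3\si^2)}.$$
We integrate these two bounds against $\log(|\mu|/r)\,d\mu$, over $r\leq|\mu|\leq10$ and
$|\mu|\geq10$ respectively. Lemmas \ref{lempsh} and \ref{lemkr} then give the proposition.
\end{proof}

\subsection{The typical size of a critical value}

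We normalize $dd^c$ so that $dd^c\log|z|$ is the Dirac mass at $0$ in $\m C$. On $\m P(V)$ we use
the smooth semipositive form $\omega=dd^c\log|f^2|_2$. It is the pull-back of the Fubini--Study
form by the squaring map, so that $\int\omega^{d-1}=2^{d-1}$.

Let $Q$ be a quadratic map and assume that $R_Q(\la)\neq0$. We set
$$
\ph_\la=\log\frac{|\la f^2-Q(f)|_2}{|f^2|_2},\qquad
\omega_\la=\omega+dd^c\ph_\la\geq0,\qquad
E_j(\la)=\int\ph_\la\,\omega_\la^{\,j}\wedge\omega^{d-1-j}.
$$
The following formula is a version of those in \cite{BaBe,DR}. We recall the argument.

\begin{Lem}\label{lemenergy} {\bf Energy formula}
One has $\;\log|R_Q(\la)|=\sum_{j=0}^{d-1}E_j(\la)\leq d\,E_0(\la)$.
\end{Lem}

\begin{proof}
Both sides of the equality are continuous in $Q$. So we may assume that $Q$ is as in Lemma
\ref{lemres}.$a$. We view $\ph$ as a function on $\m P(V)\times\m C$, and we set
$\widetilde\omega=\omega+dd^c\ph$. The Poincar\'e--Martinelli formula \cite{GK} says that, for a
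holomorphic map $F$ from a $d$-dimensional manifold to $\m C^d$ with nondegenerate zeros,
$(dd^c\log|F|_2)^d$ is the sum of the Dirac masses at these zeros. Since $\omega^d=0$, the current
$$
dd^c\Big(\ph\sum_{j=0}^{d-1}\widetilde\omega^{\,j}\wedge\omega^{d-1-j}\Big)=\widetilde\omega^{\,d}
$$
is the sum of the Dirac masses at the $D$ solutions. Pushing forward to $\m C$, we find that
$\sum_jE_j-\log|R_Q|$ extends to a harmonic function on $\m C$. This function tends to $0$ at
infinity, because $\ph_\la-\log|\la|$ tends to $0$ smoothly. So it vanishes.

The inequality follows from an integration by parts:
$$
E_{j+1}-E_j=-\int d\ph_\la\wedge d^c\ph_\la\wedge\omega_\la^{\,j}\wedge\omega^{d-2-j}\leq0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbulk}]
We take $Q(f)(k)=f*f(2k)$, so that $R_Q=R_G$. We may assume that $R_G(\la)\neq0$. The probability
measure $2^{1-d}\omega^{d-1}$ is the law of $[f]$, where $f(k)=\pm\sqrt{w_k}$, the signs are
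independent and uniform, and $w$ is uniform on the Euclidean unit sphere. Lemma \ref{lemenergy} and
the concavity of the logarithm give
$$|R_G(\la)|^{2/D}\leq\m E\,|\la f^2-Q(f)|_2^2 .$$
Let $G_+$ contain one element of each pair $\{\ell,-\ell\}$ with $\ell\neq0$. The $k$-th coordinate
of $\la f^2-Q(f)$ is
$$\textstyle(\la-1)f(k)^2-2\sum_{\ell\in G_+}f(k+\ell)f(k-\ell).$$
Because of the signs, these terms are orthogonal. Moreover $\m E\,|w_i|^2=1/d$ and
$\m E\,|w_iw_j|=\pi/(4d)$ for $i\neq j$. Summing over $k$ proves \eqref{eqhad}.

Set $C=\pi(d-1)/2$. Averaging the logarithm of \eqref{eqhad} over a circle $|\la-1|=\rho$ gives,
for the roots $\la_i$ of $R_G$,
$$
\frac1D\sum_i\log^+\frac{|\la_i-1|}{\rho}\leq\frac12\log\Big(1+\frac C{\rho^2}\Big)\leq\frac C{2\rho^2}.
$$
With $\rho=L/\sqrt e$, this shows that the proportion of roots with $|\la_i-1|\geq L$ is at most
$eC/L^2$. We take $L=t\sqrt d-1$, for which $L^2\geq(t^2-1)(d-1)$. The proportion of roots with
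$|\la_i|\geq t\sqrt d$ is then at most $e\pi/(2(t^2-1))$. By Lemma \ref{lemres}.$c$, the same
bound holds for the roots with $|\la_i|\leq\sqrt d/t$. Since $e\pi<9$, the theorem follows.
\end{proof}

\subsection{Conclusion and Perspective}

On a large group, the circle $|\la|=\sqrt d$ given by complex multiplication sets the scale of most
critical values. Far from this circle, the count is governed by sign patterns, and the variety $X_G$
has nearly as many components as B\'ezout's theorem allows.

Two questions are left open. First, we count critical values with multiplicity, or we count critical
functions. We do not prove that the number of \emph{distinct} critical values is exponential, since
different sign patterns might share the same $\la$. Second, Theorem \ref{thmbulk} shows that the
distributions of $\la/\sqrt d$ form a tight family of probability measures on $\m C^*$. We do not
determine whether they converge, or whether they concentrate on the unit circle.

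{\small
\begin{thebibliography}{99}
\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.
\bibitem{BaBe} G. Bassanelli and F. Berteloot, Bifurcation currents in holomorphic dynamics on $\m P^k$, \emph{J. reine angew. Math.} 608 (2007).
\bibitem{BI} Y. Benoist, Convolution and square in abelian groups I, arXiv:2205.08749.
\bibitem{BII} Y. Benoist, Convolution and square in abelian groups II, arXiv:2208.02528.
\bibitem{BIII} Y. Benoist, Convolution and square in abelian groups III, arXiv:2401.03716.
\bibitem{BrBu} P. Breiding and P. B\"urgisser, Distribution of the eigenvalues of a random system of homogeneous polynomials, arXiv:1507.02539.
\bibitem{CD} J. Cooper and A. Dutle, Computing hypermatrix spectra with the Poisson product formula, \emph{Linear Multilinear Algebra} 63 (2015).
\bibitem{DR} L. DeMarco and R. Rumely, Transfinite diameter and the resultant, \emph{J. reine angew. Math.} 611 (2007).
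\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{GKZ} I. Gelfand, M. Kapranov and A. Zelevinsky, \emph{Discriminants, resultants and multidimensional determinants}, Birkh\"auser, 1994.
\bibitem{GK} P. Griffiths and J. King, Nevanlinna theory and holomorphic mappings between algebraic varieties, \emph{Acta Math.} 130 (1973).
\bibitem{Ha} U. Haagerup, Cyclic $p$-roots of prime length $p$ and related complex Hadamard matrices, arXiv:0803.2629.
\bibitem{Qi} L. Qi, Eigenvalues of a real supersymmetric tensor, \emph{J. Symbolic Comput.} 40 (2005).
\end{thebibliography}
}
\end{document}
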